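\documentclass[12pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\BB}{\mathbb B}
\newcommand{\DD}{\mathbb D}
\newcommand{\TT}{\mathbb T}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\Sp}{\mathbb S}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathcal P}
\newcommand{\mm}{\mathbf m}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}
\subjclass[2020]{32E30, 30E05, 32F45}

\begin{document}

\title{Nevanlinna-Pick interpolation in the ball beyond three points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $N$ we solve the generic $N$-point Nevanlinna-Pick problem with close nodes in the Euclidean ball of dimension at least $N-1$. Up to automorphisms, an extremal function is a quadratic polynomial and the set of uniqueness is a quadric. For $N\ge4$ such a problem is not extremal along any analytic disc. We also describe all complex $4$-geodesics of the ball, and thus all four-point problems that are extremal along a disc.
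\end{abstract}
\maketitle

\section{Introduction}

The Nevanlinna-Pick problem in the unit ball $\BB_n$ asks when prescribed values at $N$ given points are taken by a holomorphic function $\BB_n\to\DD$. For $n=1$ the answer is Pick's theorem \cite{Pick}. Agler found its counterpart for the bidisc (see \cite{AMbook}), and Agler and McCarthy showed that extremal problems there are carried by algebraic curves \cite{AM}. For the ball there are criteria involving infinite families of kernels \cite{CLW,Ham}, and Amar and Thomas used dual measures to study the set where an extremal solution has maximal modulus \cite{AT}.

Explicit solutions have been available for at most three nodes. Two-point problems are solved along complex geodesics, as in every bounded convex domain \cite{Lem}. Kosi\'nski and Zwonek \cite{KZ}, building on \cite{Kos} and on work of Warszawski \cite{War}, proved that extremal three-point problems in the ball also come from analytic discs, and they listed the extremal functions. Their non-uniqueness is studied in \cite{Pie}. For $N\ge4$ it is known that some extremal discs have no left inverse \cite[Proposition 11]{KZ0}. We know of no earlier solution of the problem on an open set of non-degenerate data.

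\bigskip

The three-point theorem has two parts: a list of extremal functions, and a duality with discs. We show that they separate when $N\ge4$. The quadratic polynomials of \cite{KZ}, written in more variables, solve the generic problem with any number of close nodes. The duality with discs fails for these problems, since a Riemann surface carrying such a problem must have first Betti number at least $N-3$. For four points we determine exactly when the duality survives, and it does so on an open set of data.

This is not a solution for all data. The first result is local and needs $n\ge N-1$, and we do not claim that the two results cover all four-point problems.

\section{Definitions and results}

\subsection{Extremal problems. Extremality along a surface}

We write $z\cdot w=\sum z_jw_j$, $\langle z,w\rangle=z\cdot\bar w$, and $z=(z',z_n)$. The \emph{Pick norm} of the problem
\begin{equation}\label{eq:pick}
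\BB_n\to\DD,\quad z_j\mapsto\la_j,\; j=1,\dots,N,
\end{equation}
is the least supremum norm of a holomorphic function with these values. It is a locally Lipschitz function of the (distinct) nodes, because a small error in the values can be corrected by a small polynomial. The problem is \emph{extremal} if its Pick norm is $1$. Extremality is invariant under $\Aut(\BB_n)$ and $\Aut(\DD)$.

Let $R$ be the interior of a compact connected bordered Riemann surface. An extremal problem \eqref{eq:pick} is \emph{extremal along $R$} if there are $f\in\OO(R,\BB_n)$ and $\zeta_j\in R$ with $f(\zeta_j)=z_j$ such that the problem $R\to\DD$, $\zeta_j\mapsto\la_j$, is extremal.

Following \cite{KZ0}, we call $f\in\OO(\DD,\BB_n)$ a \emph{complex $N$-geodesic} if $F\circ f$ is a non-constant Blaschke product of degree at most $N-1$ for some $F\in\OO(\BB_n,\DD)$, called a \emph{left inverse}. Thus \eqref{eq:pick} is extremal along a disc exactly when its solutions are left inverses of a complex $N$-geodesic through the nodes. By \cite{KZ}, this holds for every extremal three-point problem with no extremal two-point subproblem.

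\subsection{Any number of close nodes}

Let $N\ge3$. Any $N$ points lie in a slice of the ball of dimension at most $N-1$, and a slice is a holomorphic retract. So we take $n=N-1$ and put $d=N-2$. For $0<a<1$ and $b=\sqrt{1-a^2}$ define
\[
F_a(z):=\frac{z'\cdot z'+2bz_n}{1+b^2},\qquad V_a:=\{z\in\BB_n: b\,z'\cdot z'=a^2z_n\}.
\]
For $n=2$ the functions $F_a$ are those of \cite{KZ0,KZ}.

Let $v_1,\dots,v_n$ be a basis of $\CC^n$, let $v_N=0$, and let $\xi$ be a unit vector. We consider the problem
\begin{equation}\label{eq:local}
\BB_n\to\DD,\quad \eps v_j\mapsto t\langle v_j,\xi\rangle,\; j=1,\dots,N.
\end{equation}
Every system of values with $\la_N=0$ has this form. Define $c_1,\dots,c_N$ by
\[
\sum c_j=0,\qquad \sum c_jv_j=\xi,
\]
and let $\mathcal G$ be the set of $(v,\xi)$ for which all $c_j\ne0$. The condition says that no node can be dropped from the linearized problem. For fixed $v$ it excludes only the vectors $\xi$ lying in $N$ hyperplanes. Let $\Sigma=\sum c_j(\pi v_j)(\pi v_j)^T$, where $\pi$ is the orthogonal projection onto $\xi^\perp$, and let $\|\cdot\|_1$ be the trace norm.

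\begin{theorem}\label{thm:local}
For every compact $K\subset\mathcal G$ there is $\eps_0>0$ with the following property. Let $(v,\xi)\in K$ and $0<\eps<\eps_0$, and let $t>0$ make \eqref{eq:local} extremal. Then:
\begin{itemize}
\item[(a)] the problem is solved by $m\circ F_a\circ\chi$ for some $a\in(0,1)$, $m\in\Aut(\DD)$ and $\chi\in\Aut(\BB_n)$, and
$t=\eps+\frac12\|\Sigma\|_1\eps^2+O(\eps^3)$;
\item[(b)] the set on which all solutions agree is $\chi^{-1}(V_a)$;
\item[(c)] if the problem is extremal along $R$, then the first Betti number of $R$ is at least $N-3$. In particular, for $N\ge4$ it is not extremal along a disc.
\end{itemize}
\end{theorem}

Thus, as a simplex of nodes shrinks, the proportion of directions $\xi$ solved by the polynomials $F_a$ tends to one. In Section~\ref{sec:lmi} we deduce a finite semidefinite criterion for the solvability of \eqref{eq:local}.

\subsection{Description of complex $4$-geodesics}

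Complex $3$-geodesics are described in \cite{KZ0,War}, so only left inverses onto cubic Blaschke products need to be considered. A finite Blaschke product is determined by its critical points up to post-composition with $\Aut(\DD)$ \cite{Hei}. Hence, up to automorphisms on both sides, a cubic one equals
\[
B(\la)=\la\,\frac{\la^2+\tau}{B_0(\la)},\qquad B_0(\la)=1+\tau\la^2,\quad 0\le\tau<1.
\]
Put $a_1=(1-\tau)/2$ and $a_2=(1+\tau)/2$, and introduce the quadratic form $Q_s$ and its dual $Q_s^\vee$:
\begin{align*}
Q_s(Y)&=(1+s)Y_0^2-(a_1^2+s)Y_1^2-(a_2^2+s)Y_2^2,\\
Q_s^\vee(e)&=\frac{e_0^2}{1+s}-\frac{e_1^2}{a_1^2+s}-\frac{e_2^2}{a_2^2+s}.
\end{align*}
With $X=(1+\la\bar\mu,\ \la+\bar\mu,\ -i(\la-\bar\mu))$ define, for $\eta\in\RR$ and $e\in\RR^3$,
\[
q_{\eta,e}(\la,\mu)=Q_\eta(X)+(1-\la\bar\mu)\,e\cdot X,\qquad k_{\eta,e}=(1-\la\bar\mu)\,q_{\eta,e}.
\]
One checks that $k_{0,0}=B_0(\la)\overline{B_0(\mu)}\,(1-B(\la)\overline{B(\mu)})$.

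\begin{theorem}\label{thm:geo}
Let $n\ge1$ and $f\in\OO(\DD,\BB_n)$. There is $F\in\OO(\BB_n,\DD)$ with $F\circ f=B$ if and only if $f=p/p_0$, where $p_0$ and $p$ are polynomial of degree at most $3$, $p_0$ has no zeros in $\overline\DD$, and
\begin{equation}\label{eq:kernel}
p_0(\la)\overline{p_0(\mu)}-\langle p(\la),p(\mu)\rangle=k_{\eta,e}(\la,\mu)
\end{equation}
for some $(\eta,e)$ satisfying
\begin{equation}\label{eq:cond}
\eta\ge0,\qquad Q^\vee_{\eta/2}(e)\ge2\eta .
\end{equation}
\end{theorem}

For example, let $\alpha,\beta,\gamma\geq 0$ and $\alpha^2+\beta^2+\gamma^2=1$, with $\gamma>0$. Then $\la^3$ extends from the disc $(\alpha\la,\beta\la^2,\gamma\la^3)$ to a function $\BB_3\to\DD$ if and only if
\begin{equation}\label{eq:example}
\beta\le\alpha\quad\text{and}\quad 3\gamma\le\alpha^2+2\beta^2+3\gamma^2 .
\end{equation}

The necessity of \eqref{eq:cond} comes from the lemmas of Schwarz and Julia. For sufficiency we use a version of Loewner's method: the left inverse is obtained by deforming $f$ into $B$ along flows of quadratic vector fields.

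\begin{corollary}\label{cor:four}
Among extremal four-point problems in $\BB_3$, those that are extremal along a disc and those that are not both form sets with non-empty interior.
\end{corollary}

It would be interesting to know whether discs and annuli suffice for all four-point problems.

\section{Close nodes - proof of Theorem~\ref{thm:local}}

Write $\Theta(u)=u\cdot u$ for $u\in\CC^d$. The map $u\mapsto(au,b\,\Theta(u))$ sends the balanced domain $\Omega_a=\{a^2|u|^2+b^2|\Theta(u)|^2<1\}$ onto $V_a$, and it pulls $F_a$ back to $\Theta$. Let $\Sp$ be the unit sphere of $\RR^d$. Both $\Sp$ and $\TT=\partial\DD$ carry their normalized invariant measures. The constants $C$ below depend only on $K$.

\subsection{A quadric through the nodes}

\begin{lemma}\label{lem:ift}
For small $\eps$ there are $a$, $m$, $\chi$, points $u_j\in\Omega_a$ with $|u_j|\le C\sqrt\eps$, and $t=\eps+\frac12\|\Sigma\|_1\eps^2+O(\eps^3)$, such that
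\[
\chi(\eps v_j)=(au_j,b\,\Theta(u_j)),\qquad m(\Theta(u_j))=t\langle v_j,\xi\rangle .
\]
Exactly one linear combination $L$ of the evaluations at the $u_j$ satisfies
\begin{equation}\label{eq:real}
L(\Theta)=1,\qquad L(u)=\overline{L(\Theta u)},\qquad L(1)=\overline{L(\Theta^2)} .
\end{equation}
Its coefficients are bounded by $C/\eps$, and the matrix $M=L(uu^T)$ is real with $M\ge I/C$.
\end{lemma}

\begin{proof}
By compactness it is enough to work near one point of $\mathcal G$. Let $-\chi_y$ be the standard involution of $\BB_n$ exchanging $y$ and $0$. Let $U_\nu$ be unitary, smooth in $\nu$ near $\xi$, with $U_\nu\nu=(0,\dots,0,|\nu|)$. The unknowns are $\nu,y\in\CC^n$ and $\gamma\in\CC^N$. Put
\[
w_j=\eps^{-1}\chi_{\eps y}(\eps v_j)=v_j-y+O(\eps^2),\qquad W_j=U_\nu w_j,\qquad S=\sum\gamma_jW_j'W_j'^{\,T}.
\]
Where $S$ is invertible, put $\Phi=(S^*S)^{-1/2}S^*$ and let $b>0$ solve $1-b^2=\eps\|S\|_1b$. All these quantities are smooth, also at $\eps=0$. Consider the system
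\begin{gather}
\langle w_j-w_N,\nu\rangle=(1-\eps^2b^{-2}\,\overline{W_{Nn}}W_{jn})\langle v_j,\xi\rangle,\quad j<N,\label{eq:s1}\\
\begin{gathered}
\sum\gamma_jW_{jn}=1,\qquad \sum\gamma_jW_j'=\frac\eps b\,\overline{\Phi\sum\gamma_jW_{jn}W_j'},\\
\sum\gamma_j=\frac{\eps^2}{b^2}\,\overline{\sum\gamma_jW_{jn}^2},
\end{gathered}\label{eq:s2}\\
\|S\|_1W_{jn}=W_j'^{\,T}\Phi W_j',\quad j<N.\label{eq:s3}
\end{gather}

Let $\eps=0$, and use coordinates in which $U_\xi=I$. Then \eqref{eq:s1} gives $\nu=\xi$, and \eqref{eq:s2} gives $\gamma=c$. Hence $S=\sum c_jv_j'v_j'^{\,T}$ for every $y$.

This matrix is invertible. Indeed, the bilinear form $\sum c_jx_j\tilde x_j$ is non-degenerate on $\CC^N$, and the vector $\mathbf 1=(1,\dots,1)$ is isotropic. Together with the $d$ coordinates of $(v_j')_j$, it forms a basis of $\mathbf 1^\perp$. So $S$ is the matrix of the non-degenerate form induced on $\mathbf 1^\perp/\CC\mathbf 1$.

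Equation \eqref{eq:s3} now reads
\[
\|S\|_1v_{jn}-v_j'^{\,T}\Phi v_j'=\big(\|S\|_1y_n+y'^{\,T}\Phi y'\big)-2y'^{\,T}\Phi v_j',\quad j<N.
\]
Since $c_N\ne0$, the points $v_1',\dots,v_{N-1}'$ are affinely independent in $\CC^d$. So there is exactly one solution $y$, and the derivative in $y$ is invertible.

At this solution the derivatives in $y$ of \eqref{eq:s1}, \eqref{eq:s2} and $S$ vanish. The Jacobian of the system in $(\nu,\gamma,y)$ is therefore block triangular and invertible. The implicit function theorem gives a solution for small $\eps$, with $\nu=\xi+O(\eps^2)$. Equation \eqref{eq:s3} then holds for $j=N$ too, because $\gamma_N\neq0$ and
\[
\sum\gamma_j\big(\|S\|_1W_{jn}-W_j'^{\,T}\Phi W_j'\big)=\|S\|_1-\tr\Phi S=0 .
\]

Write $S=VDV^T$ with $V$ unitary and $D$ positive diagonal (Takagi's factorization). Then $\Phi=\bar VV^*$. Put
\begin{gather*}
\chi=(V^*\oplus1)U_\nu\chi_{\eps y},\qquad a=\sqrt{1-b^2},\qquad u_j=\frac\eps aV^*W_j',\\
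L(g)=\frac b\eps\sum\gamma_jg(u_j).
\end{gather*}
By \eqref{eq:s3}, $\Theta(u_j)=\eps W_{jn}/b$, so the nodes are mapped into $V_a$. Equation \eqref{eq:s1} is the interpolation condition for
\[
m(\la)=\frac{\la-\Theta(u_N)}{1-\overline{\Theta(u_N)}\la},\qquad t=\frac{\eps}{b|\nu|},
\]
and the expansion of $t$ follows. Conditions \eqref{eq:real} are \eqref{eq:s2}. With $W_j$, $\Phi$ and $b$ fixed, this is a real-linear system in $\gamma$ close to an invertible one, so $L$ is unique. Finally, $M=D/\tr D$.
\end{proof}

\subsection{A positive density}

\begin{lemma}\label{lem:density}
For small $\eps$ there is a continuous $\psi>0$ on $\TT\times\Sp$ such that
\begin{equation}\label{eq:rep}
\iint g(\zeta x)\,\bar\zeta^2\,\psi(\zeta,x)\,d\zeta\,dx=L(g)\quad\text{for all polynomials } g.
\end{equation}
Moreover, $\psi(-\zeta,-x)=\psi(\zeta,x)$, and $\psi(\zeta,x)=\psi_M(x)+O(\sqrt\eps)$, where $\psi_M$ is even and $\int xx^T\psi_M\,dx=M$.
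\end{lemma}

\begin{proof}
Let $\psi_M$ be the density of the radial projection to $\Sp$ of $|y|^2$ times the centred Gaussian measure with covariance $M$. It is even, it has second moments $M$, and $\psi_M\ge1/C$.

A homogeneous polynomial is determined by its restriction to $\Sp$. So for each $k\ge3$ there is a homogeneous polynomial $\phi_k$ of degree $k$ with $\int g\phi_k\,dx=L(g)$ for all homogeneous $g$ of degree $k$. For such $g$, polarization gives $|g(u)|\le(6|u|)^k\sup_\Sp|g|$. The space of these polynomials is rotation invariant and has dimension at most $d^k$, so $\sup_\Sp|g|^2\le d^k\int|g|^2dx$. Since $\int|\phi_k|^2dx=L(\bar\phi_k)$, we get $\sup_\Sp|\phi_k|\le\eps^{-1}(C\sqrt\eps)^k$. Thus
\[
\psi(\zeta,x):=\psi_M(x)+2\re\sum_{k\ge3}\bar\zeta^{\,k-2}\phi_k(x)=\psi_M(x)+O(\sqrt\eps)
\]
is positive for small $\eps$.

Let $g$ be homogeneous of degree $k$, with real coefficients. For $k\ge2$, formula \eqref{eq:rep} holds by construction. For $k=0,1$ its left side is
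\[
\int g\,\overline{\phi_{4-k}}\,dx=\overline{L(g\,\Theta^{2-k})},
\]
which equals $L(g)$ by \eqref{eq:real}.
\end{proof}

\subsection{Extremality and the set of uniqueness}

We first show that, on $\overline{\BB}_n$,
\begin{equation}\label{eq:gap}
|z'\cdot z'+2bz_n|^2+\tfrac14|b\,z'\cdot z'-a^2z_n|^2\le(1+b^2)^2 .
\end{equation}
This is a version of an inequality of \cite{KZ}. Put $r=|z_n|$. The left side does not decrease if $z_n$ is replaced by $r$ and $z'\cdot z'$ by its modulus, and then this modulus by $1-r^2$. It becomes
\[
(1+b^2-(r-b)^2)^2+\tfrac14(r-b)^2(1+br)^2,
\]
which is at most $(1+b^2)^2$. In particular $F_a\in\OO(\BB_n,\DD)$. Also, $|F_a|=1$ on $\overline{\BB}_n$ exactly at the points $(a\zeta x,b\zeta^2)$ with $\zeta\in\TT$, $x\in\Sp$.

\begin{proof}[Proof of (a) and (b)]
Let $G\in H^\infty(\BB_n)$ agree with $F_a$ at the points $\chi(\eps v_j)$, and put $g(u)=G(au,b\,\Theta(u))$. The homogeneous expansion of $g$ converges locally uniformly in $\Omega_a$. So \eqref{eq:rep} gives, as $r\uparrow1$,
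\[
\iint g(r\zeta x)\bar\zeta^2\psi\,d\zeta\,dx=L(g(r\,\cdot))\longrightarrow L(g)=L(\Theta)=1 .
\]
Since $\iint\psi=L(\Theta)=1$, we get $\|G\|_\infty\ge1$. The problem is therefore extremal for the $t$ of Lemma~\ref{lem:ift}, which proves (a).

If $\|G\|_\infty=1$, the same limit shows that $g(r\zeta x)\to\zeta^2$ in $L^2(\TT\times\Sp)$. Comparing homogeneous parts gives $g=\Theta$, so $G=F_a$ on $V_a$. On the other hand, by \eqref{eq:gap} the function $F_a+\frac1{32}(b\,z'\cdot z'-a^2z_n)^2$ is a solution, and it differs from $F_a$ everywhere off $V_a$.
\end{proof}

\subsection{Riemann surfaces through the nodes}

We use the classical duality on a bordered surface (see \cite{Gar,Roy}). Let $\Psi$ solve an extremal problem on $R$ with nodes $\zeta_1,\dots,\zeta_N$. Then $\Psi$ extends across $\partial R$ and is unimodular there. Moreover, there is a meromorphic differential $\omega$ on $\overline R$, with at most simple poles at the $\zeta_j$ and no others, such that $\sigma=\Psi\omega$ is a probability measure on $\partial R$. The differential $\Psi\omega$ extends to the double of $R$, whose genus is the first Betti number $b_1(R)$. Counting its zeros gives
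\begin{equation}\label{eq:deg}
\deg\Psi\le N-1+b_1(R).
\end{equation}

\begin{proof}[Proof of (c)]
Apply this to $\Psi=F_a\circ\chi\circ f$. Almost every boundary value of $\chi\circ f$ has the form $(a\zeta x,b\zeta^2)$. Hence $\chi\circ f=(au,b\,\Theta(u))$, where $u$ is bounded and holomorphic with boundary values $\zeta x$, and $\Psi=\Theta(u)$.

By the residue theorem, $g\mapsto\int g(u)\bar\Psi\,d\sigma$ is a combination of the evaluations at the $u_j$. It satisfies \eqref{eq:real} because $x$ is real, so it equals $L$.

Let $\tilde\sigma$ be the measure induced by $\sigma$ on $\TT\times\Sp$, with the mass divided equally between $(\zeta,x)$ and $(-\zeta,-x)$. Its conditional measures over points $\zeta$ have at most $\deg\Psi$ atoms. Let $g$ be real and homogeneous of degree $k\le3$, and let $l\ge0$. Then $\zeta^lg(x)$ has the same integral against $\tilde\sigma$ and against $\psi$. Indeed, both integrals vanish if $k+l$ is odd, and otherwise both equal $L(g\,\Theta^{(l-k+2)/2})$. By conjugation the integrals agree for $l<0$ as well. So for almost every $\zeta$, some positive measure on $\Sp$ with at most $\deg\Psi$ atoms has the same moments of order at most $3$ as $\psi(\zeta,\cdot)$.

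Suppose that $\deg\Psi<2d$ along a sequence $\eps\to0$. In the limit we obtain a measure with fewer than $2d$ atoms, a positive definite matrix of second moments, and zero third moments. In its $L^2$ space the linear forms span a subspace of dimension $d$. The quadratic forms are orthogonal to them. They span a subspace of dimension at least $d$, because $d$ of the atoms are linearly independent. This is a contradiction. (The count is the one behind M\"oller's bound for cubature formulas \cite{Mol}.)

Hence $\deg\Psi\ge2N-4$ for small $\eps$, and \eqref{eq:deg} gives $b_1(R)\ge N-3$.
\end{proof}

\section{Complex $4$-geodesics - proof of Theorem~\ref{thm:geo}}

\subsection{Algebraic identities}

Write $[Y]=Y_0^2-Y_1^2-Y_2^2$, so that $Q_s=Q_0+s[\,\cdot\,]$ and $[X]=(1-\la\bar\mu)^2$. We identify a quadratic form with its symmetric matrix. Let $k=k_{\eta,e}$ and
\[
J(Y)=(e\cdot Y)^2-2\eta\,Q_{\eta/2}(Y).
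\]
For $\la,\mu\in\TT$ choose $\omega$ with $\omega^2=\la\bar\mu$. Then $Y=X/\omega$ is real, $[Y]=-|\la-\mu|^2$, and
\begin{equation}\label{eq:qY}
q_{\eta,e}/\omega^2=Q_\eta(Y)-2i\,(\im\omega)\,e\cdot Y .
\end{equation}
For $\la=\mu\in\DD$ the vector $X$ is real and $[X]>0$. With $\la^*=1/\bar\la$, direct computation gives
\begin{equation}\label{eq:J}
\begin{aligned}
|k(\la,\mu)|^2&=|k_{0,0}(\la,\mu)|^2+|\la-\mu|^4J(Y),&&\la,\mu\in\TT,\\
|\la|^6k(\la,\la)k(\la^*,\la^*)&=-k_{0,0}(\la,\la)^2+(1-|\la|^2)^4J(X),&&\la\in\DD.
\end{aligned}
\end{equation}
Every real vector with $[\,\cdot\,]\ne0$ is a multiple of one of these vectors $X$, $Y$.

With $\epsilon=e_1-ie_2$, the matrix of coefficients of $k$ is
\[
\begin{pmatrix}
1+\eta+e_0&\bar\epsilon&\tau&0\\
\epsilon&-\tau^2-3\eta-e_0&-2\bar\epsilon&-\tau\\
\tau&-2\epsilon&\tau^2+3\eta-e_0&\bar\epsilon\\
0&-\tau&\epsilon&-1-\eta+e_0
\end{pmatrix}.
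\]
Expanding its determinant $\Delta$ we find
\begin{equation}\label{eq:det}
\Delta=D^2-\alpha_0^2e_0^2+\alpha_1^2e_1^2+\alpha_2^2e_2^2,\qquad D=\eta(3+\tau^2+3\eta)-[e],
\end{equation}
where $\alpha_0=4a_1a_2-2\eta$, $\alpha_1=4a_2+2\eta$ and $\alpha_2=4a_1+2\eta$.

If \eqref{eq:kernel} holds, the matrix has just one positive eigenvalue, so $\Delta\le0$. If also $\eta=0$, this reads $[e]^2\le16a_1^2a_2^2Q_0^\vee(e)$. Since $a_1,a_2<1$, it follows that
\begin{equation}\label{eq:eta0}
\eta=0,\ e\ne0\quad\Longrightarrow\quad Q_0^\vee(e)>0 .
\end{equation}

\subsection{Necessity}

Let $F\circ f=B$, and let $g=(\partial F/\partial z_j)_j\circ f$.

\emph{Step 1: the form of $f$ and $g$.} For holomorphic $\tilde f:\DD\to\BB_n$, the sum of the residues of $(F\circ\tilde f)/(\la B)$ has modulus at most $1$, and it equals $1$ for $\tilde f=f$. Differentiate along segments starting at $f$. We see that the non-zero functional
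\[
v\mapsto\sum\operatorname{Res}\frac{g\cdot v}{\la B}
\]
attains its norm on $H^\infty(\DD,\CC^n)$ at $f$. By $H^1$-$H^\infty$ duality there is $\tilde g\in H^1$ such that $\la B$ divides $\tilde g-g$ and
\[
\tilde g=\rho B\bar f,\qquad |f|=1,\qquad \rho=|\tilde g|\qquad\text{a.e. on }\TT.
\]

Let $p_0$ be outer with $|p_0|^2=\rho|B_0|^2$, and let $p=p_0f$. On $\TT$ we have $B_0^2\tilde g=p_0\la^3\bar p$ and $B_0^2\,\tilde g\cdot f=p_0\la^3\bar p_0$. Hence $p^*:=\la^3\bar p$ and $p_0^*:=\la^3\bar p_0$ belong to $H^2$. So $p$ and $p_0$ are polynomial of degree at most $3$.

By Hopf's lemma, $\theta=\langle\la f',f\rangle$ is positive on $\TT$. The function $\la(\tilde g\cdot f'-B')/B$ is holomorphic on $\overline\DD$, vanishes at $0$, and equals $\rho\theta-|B'|$ on $\TT$. It is therefore zero, and $\rho=|B'|/\theta$. In particular $p_0$ has no zeros on $\TT$.

The formula $\tilde g=|B'|\theta^{-1}B\bar f$ is invariant under reparametrization by $\Aut(\DD)$, and the argument above applies to any cubic Blaschke product. So the equality $g(0)=\tilde g(0)$ holds at every point of $\DD$. Thus
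\begin{equation}\label{eq:g}
g=p_0p^*/B_0^2,\qquad g\cdot f=p_0p_0^*/B_0^2 .
\end{equation}

Let $k$ be the left side of \eqref{eq:kernel}. Both $k(\la,\la)$ and $k_{0,0}(\la,\la)$ vanish on $\TT$, and they have the same normal derivative there because $|p_0|^2\theta=|B_0|^2|B'|$. So $k-k_{0,0}$ is divisible by $(1-\la\bar\mu)^2$. This means that $k=k_{\eta,e}$ for some $(\eta,e)$.

\emph{Step 2: $J\ge0$.} The Schwarz lemma in the ball gives
\[
(1-|f|^2)(|g|^2-|g\cdot f|^2)\le(1-|B|^2)^2 .
\]
By \eqref{eq:g} and \eqref{eq:J} this says that $J(X)\ge0$ for $\la=\mu\in\DD$. Julia's lemma \cite[Theorem 8.5.3]{Rud} gives, for $\mu\in\TT$,
\[
\frac{|1-F(z)\overline{B(\mu)}|^2}{1-|F(z)|^2}\le\rho(\mu)\,\frac{|1-\langle z,f(\mu)\rangle|^2}{1-|z|^2}.
\]
Put $z=f(r\la)$ with $\la\in\TT$ and let $r\to1$. We get $|k_{0,0}(\la,\mu)|\le|k(\la,\mu)|$, that is, $J(Y)\ge0$. Hence $J\ge0$ on $\RR^3$.

\emph{Step 3: the inequalities \eqref{eq:cond}.} The polynomial $q_{\eta,e}(\cdot,1)$ has no zeros in $\DD$ and is positive at $1$. So $q_{\eta,e}(\la,1)/\la$ either vanishes on $\TT$ or has winding number $-1$. In both cases it takes a real non-positive value at some $\la\in\TT\setminus\{1\}$. By \eqref{eq:qY} there is $Y$ with $[Y]<0$, $e\cdot Y=0$ and $Q_\eta(Y)\le0$. If $\eta<0$, then $Q_{\eta/2}(Y)<0$ and so $J(Y)<0$. Thus $\eta\ge0$.

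For $\eta=0$ we conclude by \eqref{eq:eta0}. For $\eta>0$, the inequality $J\ge0$ forces $e\ne0$ and $Q_{\eta/2}\le0$ on $e^\perp$, so $\kappa:=Q_{\eta/2}^\vee(e)\ge0$. The vector $P=Q_{\eta/2}^{-1}e$ satisfies $JP=(\kappa-2\eta)e$ and $J(P)=\kappa(\kappa-2\eta)$. As $J\ge0$, this excludes $0\le\kappa<2\eta$. \qed

\subsection{Flows of quadratic vector fields}

Fix $\zeta_1,\dots,\zeta_4\in\DD$ with distinct values $B(\zeta_j)$. If $k_{\eta,e}$ comes from a disc $f$ as in \eqref{eq:kernel}, let $\mm(\eta,e)$ be the Pick norm of $f(\zeta_j)\mapsto B(\zeta_j)$. A configuration in the ball is determined up to automorphisms by its matrix $[k(\zeta_i,\zeta_j)]$. So $\mm$ depends only on this matrix, and it is unchanged when the matrix is replaced by a diagonally congruent one.

Call $(\eta,e)$ \emph{regular} if it comes from a disc $f$ and $\Delta<0$. Then $f$ is a twisted cubic in $\BB_3$, and $\mm$ is Lipschitz near $(\eta,e)$. A velocity $(\dot\eta,\dot e)$ changes $J$ at the rate
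\[
\dot J(Y)=2(e\cdot Y)(\dot e\cdot Y)-2\dot\eta\,Q_\eta(Y).
\]

\begin{lemma}\label{lem:flow}
Let $(\eta,e)$ be regular, with $\eta\ge0$ and $Q^\vee_\eta(e)>0$. Consider the convex cone generated by $(0,-e)$ and by all velocities with $\dot\eta<0$ such that $\dot JP=0$ for some $P$ with $e\cdot P\ne0$. In every direction of this cone the lower derivative of $\mm$ is non-negative.
\end{lemma}

\begin{proof}
\emph{Coordinates.} Replace $\DD$ by the upper half-plane, with variable $x$. Replace $\BB_3$ by the Siegel domain
\[
\varrho:=\im w-|u|^2>0,\qquad (w,u)\in\CC\times\CC^2,
\]
so that $f(\infty)=\infty$. Let $r(x)$ be the common denominator of $f=(w,u)$. The polynomials $r,rw,ru_1,ru_2$ form a basis of the cubics. Since $f$ is injective and transversal to the boundary, $r$ has degree two and its zeros lie in the open lower half-plane.

After a Heisenberg translation, $u(\infty)=0$. Then $ru_1,ru_2$ form a basis of the polynomials of degree at most one. After a dilation and a real translation, $w=x+\ell(u)$ with $\ell$ linear.

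Partial fractions give $uu^*=H(u)$ for real $x$, where $H$ is a real-linear map from $\CC^2$ to the Hermitian matrices. They also give $\im\ell=\tr H$. Put $h=uu^*-H(u)$, a matrix polynomial in $u$ and $\bar u$.

For a polynomial in $(w,u,\bar w,\bar u)$, its value at $(x,y)$ will mean the result of substituting $f(x)$ for the holomorphic variables and $\overline{f(\bar y)}$ for the conjugate ones. With $\delta=(x-y)/2i$ we have
\[
h(x,x)=0,\qquad \varrho(x,y)=\delta-\tr h(x,y),\qquad k=r(x)\bar r(y)\varrho(x,y).
\]
Here $k$ is written in the new variables, and a constant factor is absorbed in $r$.

The entries of $r(x)\bar r(y)h$ are $\delta$ times polynomials of degree at most one in each variable. Suppose that $r$ has simple zeros $x_1,x_2$. In the basis $1/(x-x_i)$ the entries of $h$ are
\[
\frac{x-y}{(x_i-\bar x_j)(x-x_i)(y-\bar x_j)} .
\]
Hence $r(x)\bar r(y)\det h$ is a constant multiple of $\delta^2$. By continuity this also holds when $r$ has a double zero.

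\emph{The fields.} Consider the convex cone of quadratic forms
\[
\PP(h)=\tr h\,\tr\Lambda h+\kappa\det h,\qquad \Lambda\ge0,\ \kappa\in\RR,
\]
that are non-negative on Hermitian $2\times2$ matrices. For such a form, $\PP(h)-|u|^2u^*\Lambda u$ is a real polynomial with terms of bidegrees $(2,1)$, $(1,2)$, $(2,0)$, $(1,1)$, $(0,2)$ only. So it equals $\im\phi(u)-2\re\langle\psi(u),u\rangle$ for holomorphic polynomials $\phi,\psi$ of degree at most two. Along the field
\[
\dot w=\phi(u),\qquad \dot u=\tfrac i2w\Lambda u+\psi(u)
\]
we have
\begin{equation}\label{eq:rhodot}
\dot\varrho=\PP(h)+\varrho\,u^*\Lambda u .
\end{equation}
In the Siegel domain $\dot\varrho\ge0$, and $(|u|^2)^{\displaystyle\cdot}=\im\phi-\dot\varrho\le C(1+|u|^2)$. So the flow exists for all positive times and consists of holomorphic self-maps. Applying a self-map to the nodes cannot decrease the Pick norm.

Polarize \eqref{eq:rhodot} and write $u^*\Lambda u=\tr\Lambda h+\tr\Lambda H$. The last term is a function of $x$ plus the conjugate function of $y$, so it only contributes a diagonal congruence. The flow therefore moves the kernel with velocity
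\[
\dot k=r\bar r\,(\PP(h)+\varrho\tr\Lambda h)=r\bar r\,(\delta\tr\Lambda h+\kappa\det h).
\]
This is $\delta^2$ times a Hermitian polynomial of degree at most one in each variable. It is thus tangent to the family $k_{\eta,e}$, and it defines a velocity $(\dot\eta,\dot e)$ that depends linearly on $\PP$.

Let $\mathcal V$ be the closure of the convex cone of these velocities. As $\mm$ is Lipschitz, its lower derivative is non-negative in every direction of $\mathcal V$. It remains to show that $\mathcal V$ contains the velocities in the statement.

\emph{The effect on $J$.} Let $x\ne y$ be both real or complex conjugate, and not zeros of $r$. A tilde will denote the value at $(y,x)$. From $h(x,x)=h(y,y)=0$ we get
\[
h+\tilde h=-(u(x)-u(y))(\bar u(x)-\bar u(y))^T,\qquad \varrho+\tilde\varrho=-\tr(h+\tilde h).
\]
Hence $\PP(h+\tilde h)=-(\varrho+\tilde\varrho)\tr\Lambda(h+\tilde h)$. Also $\delta^2(\varrho+\tilde\varrho)<0$ in both cases. Up to a positive factor, $(k\tilde k)^{\displaystyle\cdot}$ equals
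\begin{equation}\label{eq:secant}
\tilde\varrho\,\PP(h)+\varrho\,\PP(\tilde h)+\varrho\tilde\varrho\,\tr\Lambda(h+\tilde h)=\frac{\PP(\tilde\varrho h-\varrho\tilde h)}{\varrho+\tilde\varrho}.
\end{equation}
The matrix $\tilde\varrho h-\varrho\tilde h$ has trace $\delta(\varrho+\tilde\varrho)$, and its quotient $Z$ by this trace is Hermitian. By \eqref{eq:J}, the value of $\dot J$ at the vector corresponding to $(x,y)$ is a negative multiple of $\PP(Z)$. These vectors give a dense set of directions, so $\dot J\le0$.

Given one such vector $P$, with its matrix $Z$, take
\[
\PP(h)=\tr\big[(h-(\tr h)Z)^2\big].
\]
Here $\kappa=-2$ and $\Lambda=(1+\tr Z^2)I-2Z$. The eigenvalues of $\Lambda$ are twice the squares of those of $Z$, so $\Lambda\ge0$ and $\Lambda\ne0$. We have $\dot J(P)=0$. The velocity is not zero: for real $x$ and $y\to\infty$, the left side of \eqref{eq:secant} divided by $\varrho\tilde\varrho$ tends to $-u(x)^*\Lambda u(x)$, which is not identically zero.

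Normalize these velocities and pass to limits. For every $P\ne0$ we obtain a non-zero velocity in $\mathcal V$ with $\dot J\le0$ and $\dot J(P)=0$. Hence $\dot JP=0$, that is,
\begin{equation}\label{eq:JP}
(e\cdot P)\dot e+(\dot e\cdot P)e=2\dot\eta\,Q_\eta P .
\end{equation}

By assumption $Q_\eta$ is negative definite on $e^\perp$. If $e\cdot P=0$, then $\dot\eta=0$, and $\dot J\le0$ makes $\dot e$ a negative multiple of $e$. If $e\cdot P\ne0$, the solutions of \eqref{eq:JP} form a line parametrized by $\dot\eta$. The inequality $\dot J\le0$ on $e^\perp$ selects the half-line $\dot\eta<0$.
\end{proof}

\subsection{Sufficiency}

Assume \eqref{eq:kernel} and \eqref{eq:cond}, and choose the $\zeta_j$ so that the points $f(\zeta_j)$ are distinct too. It is enough to show that $\mm(\eta,e)\le1$, because a cubic Blaschke product is the only function $\DD\to\DD$ with its values at four points. Clearly $\mm(0,0)=1$, so let $(\eta,e)\ne0$.

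The kernel $q_{\eta,e}$ is positive semidefinite, since $(1-\langle f(\la),f(\mu)\rangle)/(1-\la\bar\mu)$ is. Its coefficient at $\la\bar\mu$ is $\alpha_0$, so $\alpha_0\ge0$.

Suppose that $\alpha_0=0$. Then positivity gives $e_1=e_2=0$, and $\Delta\le0$ gives $D=0$. Hence $(1+\eta)^2-e_0^2=\tau^2$, and $q_{\eta,e}$ has rank one. So $f$ is an isometry for the Carath\'eodory distances. It has a left inverse $G$ with $G\circ f=\mathrm{id}$, and we take $F=B\circ G$.

From now on $\alpha_0>0$. We join $(\eta,e)$ to $(0,0)$ by a path with at most two parts. Along it $\eta$ does not increase, so $\alpha_0$ stays positive, and \eqref{eq:cond} is preserved. Since $(1+s)Q^\vee_s(e)$ is non-decreasing in $s$, condition \eqref{eq:cond} implies
\begin{equation}\label{eq:beta}
Q_\eta^\vee(e)\ge\beta:=\frac{\eta(2+\eta)}{1+\eta},\qquad |e_0|\ge\eta .
\end{equation}

\emph{First part.} Let $e(t)=te$, and let $\eta(t)(2+\eta(t))=t^2\eta(2+\eta)$. Decrease $t$ from $1$ until either $t=0$, or $Q^\vee_{\eta/2}(e)=2\eta>0$. The direction of motion is $-(\beta,e)$.

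The velocity $-(Q_\eta^\vee(e),e)$ solves \eqref{eq:JP} with $P=Q_\eta^{-1}e$. By \eqref{eq:beta}, our direction is a convex combination of this velocity and $(0,-e)$.

At a zero of $\Delta$, formula \eqref{eq:det} gives
\[
t\,\frac{d\Delta}{dt}=2D^2+\frac{2(3-\tau^2)\eta^2}{1+\eta}\,D+4\beta(\alpha_0e_0^2+\alpha_1e_1^2+\alpha_2e_2^2).
\]
There $|D|\le\alpha_0|e_0|$. So for $\eta>0$ the last two terms add up to at least $2\alpha_0e_0^2\,\eta/(1+\eta)>0$. For $\eta=0$ we have $D\neq0$ by \eqref{eq:eta0}. In both cases the derivative is positive.

\emph{Second part.} Now $Q_{\eta/2}^\vee(e)=2\eta>0$. Fix $P=Q_{\eta/2}^{-1}e$, and let $s$ decrease from $\eta/2$ to $0$ along
\[
\eta(s)=2s,\qquad e(s)=\sqrt{4s/Q_s(P)}\;Q_sP .
\]
The quantity $Q_s(P)/(1+s)$ does not decrease as $s$ decreases, so it stays positive. We have $Q_s^\vee(e(s))=4s$ and $JP=0$ for all $s$. Hence $\dot JP=0$, with $\dot\eta<0$ and $e\cdot P\ne0$. The path ends at $(0,0)$.

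To follow $\Delta$, put $b_0=1+s$ and, for $i=1,2$,
\[
b_i=a_i^2+s,\qquad w_i=\frac{b_iP_i^2}{Q_s(P)},\qquad g_i=1-a_i^2\frac{b_i}{b_0}.
\]
Let $W=\sum(1-a_i^2)w_i$ and $E=b_1+b_2-W$. Then $e_i^2=4sb_iw_i$, $e_0^2=4sb_0(1+w_1+w_2)$ and $D=4sE$. Since $a_1+a_2=1$, we have
\begin{gather*}
(a_1a_2-s)^2=b_1b_2-s,\\
(a_2+s)^2=b_0b_2-sa_1^2,\qquad (a_1+s)^2=b_0b_1-sa_2^2 .
\end{gather*}
With these identities \eqref{eq:det} becomes
\[
\frac{\Delta}{16sb_0}=\frac s{b_0}E^2-4(a_1a_2-s)^2+4s\sum w_ig_i .
\]
The derivative of the right side in $s$ is
\[
\frac{E^2}{b_0^2}+\frac{2s}{b_0}E(2-W')+8(a_1a_2-s)+4\sum w_ig_i+4s\sum w_i'g_i+4s\sum w_ig_i' .
\]
The ratios $b_i/b_0$ increase with $s$, so $w_i'\ge0$. Moreover
\[
g_i\ge1-a_i^2,\qquad g_i'\ge-(1-a_i^2),\qquad -W\le E\le2b_0,\qquad s<a_1a_2\le\tfrac14 .
\]
The second term is therefore at least $-W-4sW'$, and the last three are at least $4W$, $4sW'$ and $-W$. So the derivative is at least $8(a_1a_2-s)+2W>0$.

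\emph{Conclusion.} We have shown that $\Delta<0$ at all interior points of the path, and that a zero of $\Delta$ at the initial point is simple. Hence the matrix of $k$ has one positive and three negative eigenvalues at all interior points.

The spectral decomposition now gives factorizations \eqref{eq:kernel}, with $p$ taking values in $\CC^3$, that are continuous along the closed path. The polynomial $p_0$ never vanishes on $\TT$. Otherwise $p$ would vanish at the same point, and $k(\la,\la)$ would vanish there to second order, although $q_{\eta,e}=q_{0,0}>0$ on the diagonal of $\TT^2$. At the initial point $p_0$ has no zeros in $\DD$, because $k(\la,\la)>0$ there. So $p_0$ has no zeros in $\overline\DD$ along the whole path, and all interior points are regular.

At these points $Q_\eta^\vee(e)>0$, by \eqref{eq:eta0} and \eqref{eq:beta}. By Lemma~\ref{lem:flow} and continuity, $\mm$ does not decrease along the path. Thus $\mm(\eta,e)\le\mm(0,0)=1$. \qed

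\section{Proof of Corollary~\ref{cor:four}}

Theorem~\ref{thm:local} provides an open set of extremal problems that are not extremal along a disc.

For the other set, note that the extremal four-point problems in $\BB_3$ form a topological manifold of dimension $31$. Consider the parameters
\[
(\tau,\eta,e),\qquad \zeta_1,\dots,\zeta_4,\qquad \chi\in\Aut(\BB_3),\qquad m\in\Aut(\DD),
\]
where $\tau>0$, the $\zeta_j$ are distinct, and $(\eta,e)$ is regular with strict inequalities in \eqref{eq:cond}. Such parameters exist: perturb a monomial disc with $\alpha\beta\gamma\ne0$ and strict inequalities in \eqref{eq:example}. They form a manifold of dimension $5+8+15+3=31$. By Theorem~\ref{thm:geo}, each of them gives the problem $\chi(f(\zeta_j))\mapsto m(B(\zeta_j))$, which is extremal along a disc.

This correspondence is continuous and locally injective. Indeed, suppose that two parameters give the same problem, and let $F$ solve it. Then $F$ is a left inverse of both discs. By \eqref{eq:g}, the differential of $F$ at the $j$-th node determines the point of the complete cubic curve with parameter $1/\bar\zeta_j$. The two twisted cubics thus share eight points, so they coincide. Their parametrizations differ by an automorphism of $\DD$ matching the critical points of the two Blaschke products, that is, by $\la\mapsto\pm\la$. Invariance of domain completes the proof. \qed

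\section{Relations with row and column contractions}\label{sec:lmi}

Row contractions alone do not describe Pick problems in $H^\infty(\BB_n)$, even for three nodes \cite{HRS}. In the range of Theorem~\ref{thm:local}, rows and columns together do.

\begin{proposition}
Let $(v,\xi)\in K$, $0<\eps<\eps_0$ and $t\ge0$. Put $z_j=\eps v_j$ and $\la_j=t\langle v_j,\xi\rangle$. Problem \eqref{eq:local} is solvable if and only if there are positive semidefinite matrices $\Gamma$ and $\Gamma'$, of sizes $N$ and $Nn$, such that for all $i,j$
\[
1-\la_i\bar\la_j=(1-\langle z_i,z_j\rangle)\Gamma_{ij}+\sum_{k,l=1}^n(\delta_{kl}-z_{ik}\bar z_{jl})\,\Gamma'_{(i,k),(j,l)} .
\]
\end{proposition}

\begin{proof}
Apply the interpolation theorem of \cite{AmT,BB} to the direct sum of the row and the column of coordinates. It says that such matrices exist exactly when there is an interpolating $F\in\OO(\BB_n)$ with $\|F(T)\|\le1$ for all commuting tuples $T$ satisfying
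\[
\Big\|\sum T_kT_k^*\Big\|<1,\qquad \Big\|\sum T_k^*T_k\Big\|<1 .
\]
Such an $F$ is bounded by $1$, which proves sufficiency.

Conversely, $(1+b^2)F_a(T)$ is the product of the row $(T_1,\dots,T_{n-1},T_n,bI)$ and the column $(T_1,\dots,T_{n-1},bI,T_n)$. Each has norm at most $\sqrt{1+b^2}$, so $\|F_a(T)\|\le1$. Automorphisms of $\BB_n$ preserve both conditions on $T$, by the usual identity for $1-\langle\chi(z),\chi(w)\rangle$. Automorphisms of $\DD$ preserve contractions. So $m\circ F_a\circ\chi$ has the required property, and so do its multiples by numbers in $[0,1]$. By Theorem~\ref{thm:local}, these multiples solve \eqref{eq:local} for every $t$ for which it is solvable.
\end{proof}

\end{document}
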